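\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\numberwithin{equation}{section}

\def\CM{\mathbb{C}}\def\PM{\mathbb{P}}\def\QM{\mathbb{Q}}\def\ZM{\mathbb{Z}}
\def\CC{\mathcal{C}}\def\DC{\mathcal{D}}\def\EC{\mathcal{E}}\def\OC{\mathcal{O}}
\def\SC{\mathcal{S}}\def\TC{\mathcal{T}}
\def\XC{\mathcal{X}}\def\YC{\mathcal{Y}}\def\ZC{\mathcal{Z}}
\def\YCt{\tilde{\mathcal{Y}}}
\def\Erm{\mathrm{E}}\def\Irm{\mathrm{I}}\def\Orm{\mathrm{O}}\def\Hrm{\mathrm{H}}
\def\l{\lambda}\def\e{\varepsilon}\def\D{\Delta}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Reflection groups of rank at least $5$ and K3 surfaces]{K3 surfaces from the Weyl group of type $\Erm_6$ and the other reflection groups of rank at least $5$}
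\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonnaf\'e attached to the Weyl group of type $\Erm_6$ a two-parameter family of surfaces, and proved that the members with ADE singularities have K3 quotients. We remove this hypothesis: the quotient is a K3 surface for all parameters except exactly two. We compute the Picard and transcendental lattices of the family, and show that its period map is an open immersion into a compact Shimura surface. We then classify the K3 quotients of normal surfaces cut out by fundamental invariants, for all irreducible complex reflection groups of rank at least $5$. This gives new examples, for instance in types $\Erm_8$ and $\mathrm{A}_{15}$.
\end{abstract}

\maketitle

Extending work of Barth and Sarti~\cite{BaSa}, Bonnaf\'e and Sarti~\cite{BoSa1,BoSa2} obtained K3 surfaces as quotients of invariant surfaces of reflection groups of rank $4$. Bonnaf\'e~\cite{Bon} then found examples for one group of higher rank, the Weyl group of type $\Erm_6$. Their theorems assume that the invariant surface has only ADE singularities. We determine here the exact range of the construction in type $\Erm_6$, and then treat the other groups of rank at least $5$. By an \emph{ADE K3 surface} we mean a normal projective surface whose minimal resolution is a smooth K3 surface.

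Let $W\subset\mathrm{GL}(V)$ be the Weyl group of type $\Erm_6$, with derived subgroup $W'$ and fundamental invariants $f_2,f_5,f_6,f_8,f_9,f_{12}$, normalized as in Section~\ref{sec:setup}. The surfaces of $\PM(V)$ considered in~\cite{Bon} are
$$\XC=\{f_2=f_6=f_8=0\},\qquad \YC_{\l,\mu}=\{f_5=f_6-\l f_2^3=f_8-\mu f_2^4=0\}.$$
Another normalization, such as that of~\cite{Bon}, only changes $(\l,\mu)$ by an affine transformation. By~\cite[Theo.~A]{Bon}, $\XC/W'$ is an ADE K3 surface, and so is $\YC_{\l,\mu}/W'$ provided that $\YC_{\l,\mu}$ has at most ADE singularities. Whether worse singularities occur is left open there. Set
$$\EC=\Bigl\{\Bigl(\frac{112}{81},-\frac{32}{243}\Bigr),\ \Bigl(\frac{58}{81},-\frac{5}{243}\Bigr)\Bigr\}.$$

\begin{thA}
Let $(\l,\mu)\in\CM^2$.
\begin{itemize}
\item[(a)] If $(\l,\mu)\notin\EC$, then $\YC_{\l,\mu}/W'$ is an ADE K3 surface.
\item[(b)] If $(\l,\mu)\in\EC$, then $\YC_{\l,\mu}/W'$ is a rational surface.
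\item[(c)] The surface $\YC_{\l,\mu}$ is normal and irreducible. It has a singularity which is not of type ADE if and only if $\l-\mu=1$ or $(\l,\mu)\in\EC\cup\{(0,0),(\frac89,0)\}$.
\end{itemize}
\end{thA}

The lattices of the resolution of $\XC/W'$ are computed in~\cite[Theo.~B]{Bon}. We obtain the counterpart for the minimal resolutions $\YCt_{\l,\mu}$ of $\YC_{\l,\mu}/W'$. Let $T$ be the lattice with Gram matrix $\diag(6,6,-2,-66)$, and let $\DC_T=\{[\omega]\in\PM(T\otimes\CM)\mid \omega^2=0,\ \omega\cdot\bar\omega>0\}$.

\begin{thB}
Let $(\l,\mu)\notin\EC$.
\begin{itemize}
\item[(a)] The surface $\YCt_{\l,\mu}$ has an elliptic fibration with a section and a fiber of type $\Irm_1^*$. For very general $(\l,\mu)$, its singular fibers are $\Irm_1^*+3\,\Irm_3+4\,\Irm_2$ and its Mordell--Weil group is $\ZM$.
\item[(b)] For very general $(\l,\mu)$, the Picard lattice has rank $18$ and discriminant $-2^4\cdot3^3\cdot11$, and the transcendental lattice is $T$.
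\item[(c)] The Shimura surface $\Orm(T)\backslash\DC_T$ is compact, and the period map is an open immersion $\CM^2\setminus\EC\hookrightarrow\Orm(T)\backslash\DC_T$. In particular this Shimura surface is rational, and the parameters with Picard number $20$ are dense in $\CM^2$.
\end{itemize}
\end{thB}

Families of elliptic K3 surfaces were used in a similar way by Elkies and Kumar~\cite{EK} to obtain models of Hilbert modular surfaces.

Now let $W\subset \mathrm{GL}(V)$ be any irreducible finite complex reflection group. A \emph{fundamental surface of type $(a,b,c)$} is the subscheme of $\PM(V)$ defined by all the members of some family of fundamental invariants except three, of degrees $a$, $b$, $c$. Thus $\XC$ has type $(5,9,12)$ and $\YC_{\l,\mu}$ has type $(2,9,12)$.

\begin{thC}
Assume that $W$ has rank at least $5$, and let $\ZC$ be a fundamental surface.
\begin{itemize}
\item[(a)] Let $W$ be exceptional. Then $\ZC/W'$ is an ADE K3 surface exactly in the following cases:
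\begin{itemize}
\item[$\bullet$] $W$ has type $\Erm_6$, and $\ZC=\XC$ or $\ZC=\YC_{\l,\mu}$ with $(\l,\mu)\notin\EC$;
\item[$\bullet$] $W$ has type $\Erm_8$, and $\ZC$ has type $(14,20,30)$ or $(18,20,24)$ (one surface each), or type $(8,20,30)$ (a one-parameter family).
\end{itemize}
\item[(b)] Let $W$ be $\mathfrak{S}_n$ or $G(m,p,n)$. If $\ZC$ is normal and $\ZC/W'$ is an ADE K3 surface, then
$$\ZC/W'\simeq\{j^2=\disc(X^n+e_1X^{n-1}+\dots+e_n)\}\subset\PM\bigl(a,b,c,\tfrac{n(n-1)}2\bigr),$$
where $e_i$ is a form of degree $i$ in three variables of weights $a,b,c$, and $(n;a,b,c)$ is one of
\begin{gather*}
(5;1,4,5),\ (5;2,3,5),\ (6;2,3,6),\ (6;4,5,6),\ (7;3,4,6),\\
(8;3,6,8),\ (8;6,7,8),\ (9;3,6,8),\ (9;3,8,9),\ (9;4,6,9),\ (9;6,7,9),\\
(10;6,9,10),\ (16;10,15,16),\ (16;12,15,16).
\end{gather*}
Conversely, in each of these fourteen cases, general forms $e_i$ give an ADE K3 surface. It is the quotient of a normal fundamental surface for $\mathfrak{S}_n$ if $n\geq6$, and for $G(2,2,5)$ if $n=5$.
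\end{itemize}
\end{thC}

Two items of the list are familiar: $(5;2,3,5)$ gives quotients of $\mathfrak{S}_5$-invariant quartics, as in~\cite{BoSa1}, and $(6;4,5,6)$ gives the quotient of Mukai's $\mathfrak{A}_6$-surface~\cite{Muk}. In~(b), unlike~(a), we assume normality and we do not list the special members that fail to be K3 surfaces.

As in~\cite{BoSa1,Bon}, we view the quotients as double covers of weighted projective planes. We then study the branch curve directly, through a rational parametrization, instead of deducing its singularities from those of $\ZC$. No computer calculation is needed.

Sections~\ref{sec:prelim} and~\ref{sec:setup} contain the facts we need on double planes and on discriminants. Theorem~A is proved in Sections~\ref{sec:k3} and~\ref{sec:sing}, and Theorem~B in Section~\ref{sec:lattice}. The two parts of Theorem~C are proved in Sections~\ref{sec:exc} and~\ref{sec:inf}.

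\section{General notation, preliminaries}\label{sec:prelim}

We work over $\CM$. A reduced germ of plane curve is called \emph{simple} if it is smooth or of type ADE. This holds if and only if the double cover branched along it is smooth or of type ADE. Double points are simple, and so are triple points with at least two tangents. A non-simple germ has multiplicity at least $4$, or is a triple point with an infinitely near triple point; hence its $\delta$-invariant is at least $6$. See~\cite[II.8, III.7]{BHPV}.

Let $z_a,z_b,z_c$ be three variables of weights $a,b,c$, not necessarily distinct, with $\gcd(a,b,c)=1$. For a non-zero form $\D$ of degree $2N$, set
$$\SC(\D)=\{j^2=\D\}\subset\PM(a,b,c,N).$$
Let $q_a=\gcd(b,c)$, and let $\e_a\in\{0,\dots,q_a-1\}$ be such that $q_a$ divides $N+\e_aa$. Put $\kappa_a=q_a-\e_a$ and $Z_a=z_a^{q_a}$. Use the same notation for $b$ and $c$, and set
$$\Sigma=\kappa_aa+\kappa_bb+\kappa_cc,\qquad J=z_a^{\e_a}z_b^{\e_b}z_c^{\e_c}\,j,\qquad D(Z_a,Z_b,Z_c)=z_a^{2\e_a}z_b^{2\e_b}z_c^{2\e_c}\,\D.$$
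The integers $q_a,q_b,q_c$ are pairwise coprime, and the elements of degree divisible by $q_aq_bq_c$ form the subring generated by $Z_a,Z_b,Z_c,J$. So $\SC(\D)$ is the double cover $J^2=D$ of the plane $\PM=\PM(w_a,w_b,w_c)$, where $w_a=a/(q_bq_c)$, and so on. These weights are pairwise coprime. If $w$ is the new weight of $J$, then
\begin{equation}\label{eq:weights}
w-w_a-w_b-w_c=(N-\Sigma)/(q_aq_bq_c).
\end{equation}
The \emph{charts} of $\PM$ are the three affine planes $Z_a=1$, $Z_b=1$, $Z_c=1$. They are \'etale over $\PM$ outside their origins, whose images are the \emph{vertices} of $\PM$. The next lemma is a variant of the criterion used in~\cite{BoSa1}.

\begin{lem}\label{lem:criterion}
\begin{itemize}
\item[(a)] The surface $\SC(\D)$ is normal if and only if $D$ is squarefree. Its canonical class is then the pull-back of $\OC_\PM(w-w_a-w_b-w_c)$. So if $\SC(\D)$ is an ADE K3 surface, then $D$ is squarefree and $\Sigma=N$.
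\item[(b)] Suppose that $\Sigma=N$, that $D$ is squarefree, and that the curve $D=0$ has only simple singularities in the three charts. Then $\SC(\D)$ is an ADE K3 surface.
\end{itemize}
\end{lem}

\begin{proof}
Write $\SC=\SC(\D)$. Part (a) follows from Serre's criterion, the ramification formula and~\eqref{eq:weights}. In (b), the canonical class is trivial. Each germ of $\SC$ is a finite quotient of a smooth or ADE germ, so it is a rational singularity. Being Gorenstein, it is smooth or of type ADE. Finally, $\Hrm^1(\OC_\SC)=\Hrm^1(\OC_\PM\oplus\OC_\PM(-w))=0$.
\end{proof}

\begin{lem}\label{lem:genus}
The arithmetic genus of an integral curve of degree $d$ in $\PM$ is the number of monomials of degree $d-w_a-w_b-w_c$. If it is at most $5$, the curve has only simple singularities outside the vertices.
\end{lem}

\begin{proof}
The arithmetic genus is $\dim\Hrm^2(\OC_\PM(-d))$, and it bounds the sum of the $\delta$-invariants.
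\end{proof}

\section{Set-up}\label{sec:setup}

We refer to~\cite{LT} for reflection groups. The exceptional groups of rank at least $5$ are $G_{33}$, $G_{34}$ and the Weyl groups of type $\Erm_6$, $\Erm_7$, $\Erm_8$. In each of them the reflections have order $2$ and are all conjugate. So $W'=W\cap\mathrm{SL}(V)$ and $\CM[V]^{W'}=\CM[V]^W[j]$, where $j$ is the product of the equations of the $N$ reflecting hyperplanes. Let $\D=j^2$ be the discriminant; we use the same letter for its restrictions. For a fundamental surface $\ZC$ of type $(a,b,c)$, we have
\begin{equation}\label{eq:quotient}
\ZC/W=\PM(a,b,c),\qquad \ZC/W'=\{j^2=\D\}\subset\PM(a,b,c,N).
\end{equation}
If $\D$ vanishes on $\ZC$, the variety underlying $\ZC/W'$ is rational; we discard this case.

In types $\Erm_6$ and $\Erm_8$, we use the semi-universal deformation of the corresponding curve singularity:
\begin{align*}
(\Erm_6)\qquad F_t&=4y^3-12y(t_2x^2+t_5x+t_8)+3x^4+6t_6x^2-12t_9x+t_{12},\\
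(\Erm_8)\qquad F_t&=y^3+y(t_2x^3+t_8x^2+t_{14}x+t_{20})+x^5+t_{12}x^3+t_{18}x^2+t_{24}x+t_{30}.
\end{align*}
The numerical coefficients can be changed at will by rescaling the variables. Let $\TC_t=\CM[x,y]/(F_t,\partial_xF_t,\partial_yF_t)$ be the Tjurina algebra.

\begin{theo}[Brieskorn, Slodowy~\cite{Bri,Slo}; see also~\cite{Shi}]\label{theo:BS}
\begin{itemize}
\item[(a)] There are fundamental invariants $f_d$ such that the quotient map $V\to V/W$, given by $t_d=f_d$, sends the union of the reflecting hyperplanes onto the set of $t$ for which the curve $F_t=0$ is singular.
\item[(b)] The singular points of this curve are of type ADE. Let $W_t$, acting on $V_t$, be the product of their Weyl groups. Near a point above $t$, the map $V\to V/W$ is the pull-back of $V_t\to V_t/W_t$ by the map classifying the deformations of these singular points. The differential of the classifying map is $\partial/\partial t_d\mapsto\partial F_t/\partial t_d\in\TC_t$.
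\end{itemize}
\end{theo}

We fix these invariants. Up to a non-zero scalar,
\begin{equation}\label{eq:norm}
\D(t)=\prod_{p}F_t(p),
\end{equation}
where $p$ runs over the critical points of $F_t$, counted with multiplicity. Indeed, the right-hand side is the determinant of the multiplication by $F_t$ on the Jacobian algebra. It has the same zeros as the irreducible polynomial $\D$, and the same degree ($6\cdot12$, resp.\ $8\cdot30$).

\section{K3 surfaces in type $\Erm_6$}\label{sec:k3}

In Sections~\ref{sec:k3}--\ref{sec:lattice}, the group $W$ has type $\Erm_6$ and $\SC_{\l,\mu}=\YC_{\l,\mu}/W'$. Here $\Sigma=N=36$. The plane is $\PM=\PM(1,3,2)$, with coordinates $f_2^3,f_9^2,f_{12}$, and the branch curve $\CC=\{D=0\}$ has degree $12$. On the line $L=\{f_2=0\}$, formula~\eqref{eq:norm} gives
\begin{equation}\label{eq:infinity}
D|_L=(f_{12}^3-729f_9^4)^2 .
\end{equation}

\subsection{Parametrization of the branch curve}
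Set $f_2=1$, $f_9=u$, $f_{12}=v$ and $U=u^2$, so that $(U,v)$ are coordinates on $\PM\setminus L$. Then
$$F=4y^3-12y(x^2+\mu)+3x^4+6\l x^2-12ux+v.$$
The critical points of $F$ are given by
\begin{equation}\label{eq:crit}
x^2=y^2-\mu,\qquad u=x\,g(y),\qquad\text{where } g(y)=y^2-2y+\l-\mu.
\end{equation}
At such a point, $U=\mathsf U(y)$ and $F=v-\mathsf v(y)$, with
$$\mathsf U=(y^2-\mu)g^2,\qquad \mathsf v=9y^4-16y^3+6(\l-3\mu)y^2+24\mu y+9\mu^2-6\l\mu .$$
Hence~\eqref{eq:norm} becomes
\begin{equation}\label{eq:D}
D(U,v)=\prod_{\mathsf U(y)=U}(v-\mathsf v(y)).
\end{equation}
Put $s=y-1$, $\beta=1+\l-3\mu$ and $\gamma=\l-\mu-1$. The pair $(\beta,\gamma)$ is another system of affine coordinates on the parameter plane. We have $g=s^2+\gamma$ and
$$\mathsf v'=12h,\qquad \mathsf U'=2gh,\qquad\text{where } h=3s^3+5s^2+\beta s+\gamma .$$
So, after an affine change of coordinates $v=12\xi+\mathrm{const}$, $U=2\eta+2\gamma\xi+\mathrm{const}$, the curve $\CC\setminus L$ is parametrized by
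\begin{equation}\label{eq:param}
\xi(s)=\tfrac34s^4+\tfrac53s^3+\tfrac\beta2s^2+\gamma s,\qquad
\eta(s)=\tfrac12s^6+s^5+\tfrac\beta4s^4+\tfrac\gamma3s^3 .
\end{equation}
Note that $\xi'=h$ and $\eta'=s^2h$.

\subsection{Singularities}

\begin{prop}\label{prop:curve}
\begin{itemize}
\item[(a)] The polynomial $D$ is irreducible and~\eqref{eq:param} is birational. The curve $\CC$ avoids the singular points of $\PM$. It meets $L$ at one point, where it is smooth and has contact of order $2$ with $L$.
\item[(b)] All points of $\CC$ have multiplicity at most $4$, and those of multiplicity at most $3$ are simple.
\item[(c)] The curve $\CC$ has a point of multiplicity $4$ if and only if $(\l,\mu)\in\EC$.
\item[(d)] For general $(\l,\mu)$, the singularities of $\CC$ are three ordinary cusps and four nodes.
\end{itemize}
\end{prop}

\begin{proof}
(a) Only $s=\infty$ is mapped to $L$. There, $\xi^3/\eta^2=\frac{27}{16}(1+\frac8{3s}+\cdots)$, so the parametrization is an immersion at $s=\infty$. It therefore has degree one, and the statements follow from~\eqref{eq:D} and~\eqref{eq:infinity}.

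(b) The multiplicity at $(\xi_0,\eta_0)$ is $\deg\gcd(\xi-\xi_0,\eta-\eta_0)\leq4$. The branch at $s$ has slope $s^2$. If $s\neq0$ and $-s$ had the same image, we would get $\frac53s^2+\gamma=s^2+\frac\gamma3=0$, which is impossible. So distinct branches through a point have distinct tangents. It remains to consider a single branch of multiplicity $3$, at $s=s_0$. The derivative $(s^2-s_0^2)h$ of $\eta-s_0^2\xi$ then vanishes to order $3$ or $4$ at $s_0$, so the branch has type $E_6$ or $E_8$.

(c) Consider the sextic
$$\Phi=s^2(\xi-\xi_0)-(\eta-\eta_0)=\tfrac14s^6+\tfrac23s^5+\tfrac\beta4s^4+\tfrac{2\gamma}3s^3-\xi_0s^2+\eta_0,\qquad \Phi'=2s(\xi-\xi_0).$$
The map $(\beta,\gamma,\xi_0,\eta_0)\mapsto4\Phi$ is a bijection onto the monic sextics with no linear term whose roots add up to $-8/3$. The multiplicity of $\CC$ at $(\xi_0,\eta_0)$ is $\deg\gcd(\Phi,\Phi'/s)$.

If it equals $4$, then $\Phi$ has at most two distinct roots. It cannot have only one, because $\Phi'(0)=0$ would force this root to be $0$. So $4\Phi=(s-p)^k(s-q)^{6-k}$ with $p\neq q$ and $k\in\{3,4,5\}$. Now $\Phi'/s$ divides $\Phi$ exactly when the remaining root $(kq+(6-k)p)/6$ of $\Phi'$ is zero. The conditions are therefore
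$$kq+(6-k)p=0,\qquad kp+(6-k)q=-8/3 .$$
There is no solution for $k=3$. For $k=5$, we get $(p,q)=(-\frac59,\frac19)$ and $h=3(s+\frac59)^3$. For $k=4$, we get $(p,q)=(-\frac89,\frac49)$ and $h=3(s+\frac89)^2(s-\frac19)$. Thus $(\beta,\gamma)$ is $(\frac{25}9,\frac{125}{243})$ or $(\frac{16}9,-\frac{64}{243})$. These are the two points of $\EC$.

(d) At a point of multiplicity at least $3$, we can write $4\Phi=\prod_{i=1}^3(s-r_i)^{k_i}$. The homogeneous equation $\Phi'(0)=0$ cuts out a curve in the affine plane $\sum k_ir_i=-8/3$. So, for general $(\beta,\gamma)$, the curve $\CC$ has only double points. The three simple non-zero roots of $h$ give ordinary cusps. The other singular points have two branches, with distinct tangents, so they are nodes. There are four of them, as $\CC$ is rational and has arithmetic genus $7$ by Lemma~\ref{lem:genus}.
\end{proof}

\begin{proof}[Proof of Theorem A(a) and (b)]
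Part (a) follows from Proposition~\ref{prop:curve} and Lemma~\ref{lem:criterion}. If $(\l,\mu)\in\EC$, move the quadruple point to $\xi=\eta=0$ and put $\eta=t\xi$. As $D$ has total degree $6$ in $(\xi,\eta)$, the equation of $\SC_{\l,\mu}$ becomes $(J/\xi^2)^2=a(t)\xi^2+b(t)\xi+c(t)$. This conic over $\CM(t)$ is smooth, since $D$ is irreducible. By Tsen's theorem, $\SC_{\l,\mu}$ is rational.
\end{proof}

\section{Singularities of the surfaces $\YC_{\l,\mu}$}\label{sec:sing}

This section proves Theorem A(c). The affine cone over $\YC_{\l,\mu}$ is the preimage in $V$ of the smooth threefold $t_5=t_6-\l t_2^3=t_8-\mu t_2^4=0$. Let $t\neq0$ be a point of this threefold with $t_2=0$. The curve $F_t=0$ is then smooth, or has a single cusp $(x_0,0)$ with $x_0\neq0$. So $\TC_t$ is spanned by the images $x^2y$, $x$, $1$ of the tangent vectors to the threefold. By Theorem~\ref{theo:BS}(b), $\YC_{\l,\mu}$ is smooth along $f_2=0$.

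The rest of $\YC_{\l,\mu}$ has an \'etale double cover, namely the preimage in $V$ of the $(u,v)$-plane $\Pi$ of Section~\ref{sec:k3}. For $t\in\Pi$, put $k=\dim\TC_t=\dim V_t$. By Theorem~\ref{theo:BS}(b), the germs above $t$ are isomorphic to
\begin{equation}\label{eq:germ}
\Pi\times_{V_t/W_t}V_t ,
\end{equation}
where the differential of $\Pi\to V_t/W_t$ has image $\langle1,x\rangle\subset\TC_t$. These germs are smooth if $k\leq1$. If $u\neq0$, then~\eqref{eq:crit} gives $\TC_t=\CM[y]/(\mathsf U-u^2,\mathsf v-v)$, so $k$ is the multiplicity of $\CC$ at $(u^2,v)$. Moreover, $\CC$ does not contain the line $U=0$. Hence $\YC_{\l,\mu}$ has isolated singularities. Being a complete intersection, it is normal and connected, hence irreducible.

\begin{lem}\label{lem:k}
The germ~\eqref{eq:germ} is smooth or of type ADE if and only if $k\leq3$.
\end{lem}

\begin{proof}
The invariants of $W_t$ have no linear term, so the germ has embedding dimension at least $k$. This settles the case $k\geq4$. Assume that $k\leq3$. The singular points of $F=0$ are then of type $A$. They have distinct $x$-coordinates, because $F$ is cubic in $y$.

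Suppose first that $(0,0)$ is not one of them. Near a singular point with $y\neq0$, the equation $y^2=x^2+\mu$ expresses $y$ in terms of $x$. A singular point with $y=0\neq x$ is a node. So $x$ generates the algebra $\TC_t$. If $k\leq2$, then $\TC_t=\langle1,x\rangle$ and the germ is smooth. If $k=3$, then $\Pi$ embeds in $V_t/W_t$ and the germ is a hypersurface of $V_t$. The tangent direction attached to the quadratic invariant of a factor of $W_t$ is the socle of the corresponding local factor of $\TC_t$. This socle is spanned by a polynomial of degree exactly $2$ in $x$, so it is not tangent to $\Pi$. Each quadratic invariant therefore occurs in the equation of the hypersurface, which has type $A_1$.

Suppose now that $(0,0)$ is singular, that is, $\mu=u=v=0$. This point has type $D_4$ if $\l=0$ and type $A_2$ otherwise, and the other singular points come in pairs $(\pm x,y)$. So $k=2$ and $W_t$ has type $A_2$. Eliminating $v$ by means of the cubic invariant of $W_t$, we get a hypersurface whose quadratic part has rank at least $2$. Its singularity is isolated, so it has type $A$.
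\end{proof}

It remains to find when $k\geq4$ occurs. For $u\neq0$, this happens exactly when $(\l,\mu)\in\EC$, by Proposition~\ref{prop:curve}(c): note that $\mathsf U\neq0$ at the two quadruple points, where $y=\frac49$ and $y=\frac19$ respectively.

For $u=0$, split $\TC_t$ into its even and odd parts with respect to $x$. By~\eqref{eq:crit}, $k=k_++k_-$, where
$$k_+=\deg\gcd\bigl((y^2-\mu)g,\ \mathsf v-v\bigr),\qquad k_-=\deg\gcd(g,\ \mathsf v-v).$$
As $k_-\leq k_+\leq k_-+2$, we have $k\geq4$ in exactly two situations.
\begin{itemize}
\item[$\bullet$] $k_-=2$. Modulo $g=s^2+\gamma$, we have $\mathsf v\equiv-8\gamma s+\mathrm{const}$. So this occurs for some $v$ if and only if $\gamma=0$, that is, $\l-\mu=1$.
\item[$\bullet$] $(y^2-\mu)(y-y_1)$ divides $\mathsf v-v$ for some root $y_1$ of $g$. Modulo $y^2-\mu$, we have $\mathsf v\equiv8\mu y+\mathrm{const}$. So this means that $\mu=v=0$ and that $y_1$ is a common root of $9y^2-16y+6\l$ and $y^2-2y+\l$. The solutions are $(y_1,\l)=(0,0)$ and $(\frac43,\frac89)$.
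\end{itemize}
Together with Lemma~\ref{lem:k}, this proves Theorem A(c).\qed

\section{The K3 surfaces $\YCt_{\l,\mu}$}\label{sec:lattice}

Let $(\l,\mu)\notin\EC$. We use standard facts on K3 surfaces~\cite{Huy} and on discriminant forms~\cite{Nik}. Root lattices are negative definite.

\subsection{Smooth rational curves}
The line $L$ contains the two singular points of $\PM$, of types $A_1$ and $A_2$. In the minimal toric resolution, it meets the exceptional curve of the first and one of the two exceptional curves of the second, transversally. By Proposition~\ref{prop:curve}(a) and~\eqref{eq:infinity}, each of these points has two preimages in $\SC_{\l,\mu}$, and $L$ splits into two smooth rational curves $L^\pm$ meeting transversally at one point. We get eight $(-2)$-curves on $\YCt_{\l,\mu}$, with intersection graph
$$\begin{array}{ccccccc}
R_2^+&\text{---}&R_1^+&\text{---}&L^+&\text{---}&E^+\\
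&&&&|&&\\
R_2^-&\text{---}&R_1^-&\text{---}&L^-&\text{---}&E^-
\end{array}$$
The divisor $\mathsf f=2L^++2L^-+E^++E^-+R_1^++R_1^-$ has Kodaira type $\Irm_1^*$. So it is a fiber of an elliptic fibration, and $R_2^\pm$ are sections.

Let $M_0$ be the lattice spanned by these eight curves. The covering involution $\sigma$ exchanges the two rows. The Gram determinant is the product of a $\sigma$-invariant factor $-1$ and an anti-invariant factor $11$. So $M_0$ has discriminant $-11$, and $\sigma$ acts by $-1$ on its discriminant group.

Let $\Omega\subset\CM^2$ be a dense Zariski open subset on which Proposition~\ref{prop:curve}(d) holds and the surfaces $\YCt_{\l,\mu}$ form a smooth projective family. For $(\l,\mu)\in\Omega$, the cusps and nodes give ten more curves. The eighteen curves span a lattice
$$M=M_0\perp A_2^{3}\perp A_1^{4},$$
of signature $(1,17)$ and discriminant $-2^4\cdot3^3\cdot11$. Let $H\in M$ be the pull-back of the Cartier divisor $6L$. It is nef and big, and the curves orthogonal to it are the sixteen exceptional curves.

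\subsection{Lattices}

\begin{lem}\label{lem:lattice}
Let $(\l,\mu)\in\Omega$.
\begin{itemize}
\item[(a)] The lattice $M$ is primitive in $\Hrm^2(\YCt_{\l,\mu},\ZM)$.
\item[(b)] Every isometry of the discriminant form $q_M$ is induced by an automorphism of the intersection graph of the eighteen curves.
\item[(c)] The orthogonal complement of $M$ is isometric to $T$, and $T$ does not represent zero.
\end{itemize}
\end{lem}

\begin{proof}
We have $q_M=\langle-\frac12\rangle^4\perp\langle-\frac23\rangle^3\perp q_{11}$, where $q_{11}$ is a form on $\ZM/11$.

(a) An isotropic element of prime order is either the sum of the four generators of order $2$, or a signed sum of the three generators of order $3$. It is represented by a vector of square $-2$ which is a non-integral combination of exceptional curves. If this vector were in the Picard lattice, then it or its opposite would be effective. Being orthogonal to $H$, it would be an integral combination of exceptional curves, a contradiction.

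(b) In the $2$-part, only the four generators have value $-\frac12$. In the $3$-part, only the three generators and their opposites have value $-\frac23$. So $\Orm(q_M)=\mathfrak S_4\times(\{\pm1\}\wr\mathfrak S_3)\times\{\pm1\}$. The first two factors come from the symmetries of $A_1^4$ and $A_2^3$, and the last one from $\sigma$.

(c) We have $q_T=\langle-\frac12\rangle^4\perp\langle\frac23\rangle^3\perp q_{11}'$. Taking the sums of three generators as a new basis shows that $\langle-\frac12\rangle^4\simeq\langle\frac12\rangle^4$. So $q_T$ and $q_{M^\perp}=-q_M$ agree at $2$ and $3$. Both lattices have signature $(2,2)$, and the two non-degenerate forms on $\ZM/11$ have different signatures modulo $8$. By Milgram's formula, the forms also agree at $11$. So $T$ and $M^\perp$ lie in the same genus~\cite[Cor.~1.9.4]{Nik}.

An indefinite genus of rank $4$ and determinant $d$ has only one class, unless $k^6$ divides $16d$ for some non-square $k\equiv0,1\bmod4$~\cite[Chap.~15, Theo.~21]{CS}. Here $16d=2^8\cdot3^3\cdot11$, so $M^\perp\simeq T$.

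Finally, consider a primitive solution of $3x_1^2+3x_2^2-x_3^2-33x_4^2=0$. Reducing modulo $4$ shows that all $x_i$ are odd. The left-hand side is then $4$ modulo $8$, which is absurd.
\end{proof}

\subsection{Periods}

\begin{lem}\label{lem:rigid}
The pair $(\SC_{\l,\mu},L^+\cup L^-)$, up to isomorphism, determines $(\l,\mu)$.
\end{lem}

\begin{proof}
Consider two isomorphic pairs, and mark the data of the second one with a star. The functions with poles of order at most $d$ along $L^+\cup L^-$ form the part of degree $d$ of the graded ring of $\SC_{\l,\mu}\subset\PM(1,3,2,6)$. This part is $\langle1,\xi\rangle$ for $d=2$ and $\langle1,\xi,\eta\rangle$ for $d=3$. So $\xi_*=a\xi+a_0$ and $\eta_*=b\eta+b_1\xi+b_0$. This map identifies the branch curves, so it lifts to an affine map $s\mapsto s_*$ of their normalizations. Comparing slopes gives $s_*^2=(bs^2+b_1)/a$, whence $s_*=ks$ for some $k\neq0$. Then $k\,h_*(ks)=a\,h(s)$. The coefficients of $s^3$ and $s^2$ give $k^4=a=k^3$. So $k=a=1$ and $h_*=h$.
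\end{proof}

\begin{proof}[Proof of Theorem B]
As $T$ does not represent zero, $\Orm(T)\backslash\DC_T$ is a normal projective surface~\cite{BB}. It is irreducible, because changing the sign of the first coordinate exchanges the two components of $\DC_T$. The Hodge structure on $M^\perp$ defines the period map $\wp:\Omega\to\Orm(T)\backslash\DC_T$, which is algebraic~\cite{Bor}.

We first show that $\wp$ is injective. Two parameters with the same image give a Hodge isometry between their lattices $M^\perp$. By Lemma~\ref{lem:lattice}(a) and~(b), it extends to a Hodge isometry of the second cohomology lattices which matches the eighteen curves. This isometry preserves $H$ and the set of exceptional curves. So it sends an ample class (a large multiple of $H$ minus a suitable exceptional divisor) to an ample class. By the Torelli theorem it comes from an isomorphism, and Lemma~\ref{lem:rigid} shows that the parameters are equal.

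Hence $\wp$ is birational. A very general period is orthogonal to no non-zero vector of $T$, so $\Pic(\YCt_{\l,\mu})=M$ for very general $(\l,\mu)$. This proves (b).

For such parameters, the seven summands $A_2$ and $A_1$ of $M$ are irreducible components of the root system of $\mathsf f^\perp/\ZM\mathsf f$. So they give seven distinct reducible fibers, of Euler numbers at least $3$ and $2$ respectively. As $7+3\cdot3+4\cdot2=24$, the singular fibers are $\Irm_1^*+3\,\Irm_3+4\,\Irm_2$. With $R_2^+$ as zero section, the Mordell--Weil group has rank $18-17=1$ and is generated by $R_2^-$. This proves (a).

For (c), fix any point of $\CM^2\setminus\EC$. By Theorem~A(a) and~\cite{Bri}, the family $\SC_{\l,\mu}$ has a simultaneous minimal resolution over a finite cover $B$ of a small neighborhood of this point. We may take $B$ irreducible and contractible. The constant sublattice $M$ has type $(1,1)$ on a dense subset of $B$, hence on all of $B$. We get a holomorphic map $B\to\DC_T$, and it follows that $\wp$ extends to a morphism on $\CM^2\setminus\EC$.

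If this morphism contracted a curve, uncountably many parameters would give the same K3 surface, by the Torelli theorem. Since a K3 surface contains only countably many smooth rational curves, this contradicts Lemma~\ref{lem:rigid}. So $\wp$ is quasi-finite and birational, hence an open immersion by Zariski's Main Theorem. Lastly, the periods with Picard number $20$ correspond to the positive definite planes of $T\otimes\QM$, and these are dense in $\DC_T$.
\end{proof}

\section{The other exceptional groups}\label{sec:exc}

This section proves Theorem C(a).

\subsection{The possible types}
For $\Erm_7$ and $G_{33}$, we have $-1\in W\setminus W'$, so $\ZC/W'=\ZC/W$ is rational. For the other groups, $\gcd(a,b,c)$ divides $N$. We divide all the weights in~\eqref{eq:quotient} by this number and apply Lemma~\ref{lem:criterion}.

For $G_{34}$, the weights then lie in $\{1,2,3,4,5,7\}$ and $N=21$. So $\Sigma\leq2\cdot7+2+4<N$, and there is no K3 quotient.

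For $\Erm_6$, we have $N=36$. For $\Erm_8$, the degrees are $2,8,12,14,18,20,24,30$ and $N=120$. In both cases the gcd of any two degrees divides $N$, so the condition $\Sigma=N$ reads
$$a\gcd(b,c)+b\gcd(a,c)+c\gcd(a,b)=N\gcd(a,b,c).$$
Among the $20$ and $56$ triples of degrees, the solutions are
\begin{align*}
\Erm_6:&\quad(5,9,12),\ (2,9,12),\ (6,9,12);\\
\Erm_8:&\quad(14,20,30),\ (18,20,24),\ (8,20,30),\ (12,14,24),\ (8,18,24).
\end{align*}
The equations of a fundamental surface express the other $t_d$ as forms of degree $d$ in $t_a,t_b,t_c$. For degree reasons these forms vanish, except for $t_6$ and $t_8$ in type $(2,9,12)$, and for $t_{24}$ in type $(8,20,30)$.

The first two triples for $\Erm_6$ are settled by~\cite[Theo.~A(a)]{Bon} and by Theorem~A. For $(6,9,12)$, every critical point of $F_t$ has even multiplicity, so $D$ is a square and the quotient is not normal.

For $(12,14,24)$ and $(8,18,24)$, we have $t_{20}=t_{30}=0$. When $t_{24}=0$, the origin is a singular point of $F_t=0$. By~\eqref{eq:norm} and Theorem~\ref{theo:BS}(b), $\D$ then vanishes, and its differential is zero or proportional to $dt_{30}$. So $t_{24}^2$ divides $D$. As $t_{24}$ is a coordinate of $\PM$, the quotient is not normal.

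In the three remaining cases we check the hypotheses of Lemma~\ref{lem:criterion}(b). We write $(A,B,C)=(t_a,t_b,t_c)$.

\subsection{Type $(14,20,30)$}
Here $F=y^3+Axy+By+x^5+C$. The plane is $\PM(7,2,3)$, with coordinates $A^5,B,C$, and $D$ has degree $24$. On $A=0$, it is proportional to $(4B^3+27C^2)^4$, so the curve avoids two of the vertices. For $A=1$, the critical points satisfy $y=-5x^4$, and the curve is parametrized by
$$B=-75x^8-x,\qquad C=-250x^{12}-x^5.$$
This map is birational, because $y=-dC/dB$ and $x=-3y^2-B$. So $D$ is irreducible, by~\eqref{eq:norm}. Only $x=0$ is mapped to the origin, and the curve is smooth there. Its arithmetic genus is $4$, so Lemma~\ref{lem:genus} applies.

\subsection{Type $(18,20,24)$}
Here $F=y^3+By+p(x)$, with $p=x^5+Ax^2+Cx$. The plane is $\PM(3,5,2)$, with coordinates $A^2,B^3,C$. Up to a scalar,
$$D=\prod_{p'(x)=0}\bigl(4B^3+27p(x)^2\bigr),$$
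of degree $20$. Since $p'$ is irreducible over $\CM(A,C)$, this polynomial in $B^3$ is a power of an irreducible one. For $(A,C)=(1,0)$, it has $B^3=0$ as a simple root. So $D$ is irreducible, and the curve is smooth at the origin of the first chart. It avoids the other two vertices. Its arithmetic genus is $4$, so Lemma~\ref{lem:genus} applies again.

\subsection{Type $(8,20,30)$}
After rescaling,
$$F=y^3-3y(Ax^2+B)+\tfrac65x^5+6\l A^3x+2C,\qquad \l\in\CM.$$
The plane is $\PM(2,1,3)$, with coordinates $A^5$, $B$ and $U=C^2$. The form $D$ has degree $12$ and equals $(U-B^3)^4$ on $A=0$. The chart $A=1$ covers its image by identifying $(B,U)$ with $(-B,-U)$. In this chart, the singular points of $F=0$ satisfy
$$xy=x^4+\l,\qquad B=y^2-x^2,\qquad C=y^3-\tfrac35x^5-3\l x,$$
and $2\,dC=3y\,dB$ along this curve. Putting $z=x^2$ and $\tau=z^2$, we get the parametrization
$$B(z)=z^3+(2\l-1)z+\frac{\l^2}z,\qquad U(z)=\frac{G(\tau)^2}{z^3},\qquad G=(\tau+\l)^3-\tfrac35\tau^2-3\l\tau .$$
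It covers the whole curve if $\l\neq0$. If $\l=0$, there is one more component $U=B^3$, coming from $x=0$.

The functions $B^{-2}$ and $U/B^3-1$ are local coordinates at the point where the curve meets $A=0$. At $\tau=\infty$, they are equivalent to $\tau^{-3}$ and $\frac95\tau^{-1}$. There is a second branch ($\tau=0$ if $\l\neq0$, and $U=B^3$ if $\l=0$), on which $B^{-2}$ is a local parameter. The two branches meet $A=0$ with multiplicities $3$ and $1$, which add up to $4$. So this point is a node, $D$ is squarefree, and the parametrization is birational.

\medskip

\emph{Assume that $\l\neq0$.} The origin of the chart lies on the curve only if $(\tau+\l)^2=\tau$ and $G=0$, which gives $\tau=5\l$ and $\l=\frac5{36}$. The zeros of $B(z)$ are then simple, and the origin is a double point.

Suppose that some other point $P=(B_0,U_0)$ of the chart is not simple. The curve has arithmetic genus $7$ and a node on $A=0$. So $\pm P$ are the only singular points of the chart outside the origin. The four zeros of $B'(z)$ give singular branches. So two of them, $z_1$ and $z_2$ (counted with multiplicity), are mapped to $P$, and $z_2\neq-z_1$.

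The quartic $z(B(z)-B_0)$ has no cubic term, so it is not $(z-z_1)^2(z-z_2)^2$. Hence $z_1=z_2$ and the quartic is $(z-z_1)^3(z+3z_1)$. With $\tau_1=z_1^2$, this gives $\l=\rho\tau_1$ and $(6+2\rho)\tau_1=1$, where $\rho^2=-3$. Then
$$G(\tau_1)=\tfrac{32}5(1-3\rho)\tau_1^3,\qquad G(9\tau_1)=\tfrac{96}5(27-\rho)\tau_1^3 .$$
So $|U(-3z_1)/U(z_1)|=61/7\neq1$. Thus there is only one branch at $P$, it has multiplicity $3$, and $C\neq0$ there. Its slope $dC/dB=\frac32(x^3+\l/x)$ has a non-zero derivative, because $\l\neq3\tau_1$. So $P$ has type $E_6$, a contradiction.

\medskip

\emph{Assume that $\l=0$.} The parametrized component has degree $9$ and arithmetic genus $3$. By Lemma~\ref{lem:genus}, we only need to examine its intersection with the smooth curve $U=B^3$. We have
$$25\bigl(U(z)-B(z)^3\bigr)=z^3(45\tau^2-66\tau+25).$$
The value $z=0$ gives a double point at the origin. The four other roots are simple and have non-zero images, and opposite roots have opposite images. So at most two branches pass through each of these images, and they are smooth and transversal to $U=B^3$. All these points are simple. Theorem C(a) is proved.\qed

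\section{The infinite series}\label{sec:inf}

This section proves Theorem C(b). Let $W=\mathfrak S_n$ with $n\geq6$ (and put $m=1$), or let $W=G(m,p,n)$ with $m\geq2$ and $n\geq5$. Set $N=n(n-1)/2$ and
$$P(X)=\prod_i(X+x_i^m)=X^n+e_1X^{n-1}+\dots+e_n,\qquad j=\prod_{i<i'}(x_i^m-x_{i'}^m),\qquad \D=j^2=\disc P.$$
Let $\pi=x_1\cdots x_n$ and $r=m/p$. The standard fundamental invariants are $e_2,\dots,e_n$ for $\mathfrak S_n$, and $e_1,\dots,e_{n-1},\pi^r$ for $G(m,p,n)$. The group $W'$ does not depend on $p$, and $\CM[V]^{W'}$ is generated by the $e_i$, $\pi$ and $j$. We divide all degrees by $m$, so that $e_i$ has weight $i$ and $j$ has weight $N$.

\subsection{Reduction to a double plane}
Assume that $\ZC$ is normal and that $\ZC/W'$ is an ADE K3 surface. The affine cone $\hat\ZC$ is normal and irreducible, and it spans $V$. So $W$ acts faithfully on it, and the pointwise stabilizer of a prime divisor is cyclic. Such a divisor therefore lies on at most one hyperplane of $j=0$. The equation of that hyperplane vanishes simply along it, because the fixed scheme of an involution on a smooth variety is smooth. As the quotient map is ramified there, \emph{$\D$ is squarefree} in $\CM[\hat\ZC]^W$.

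This last ring is a polynomial ring in three of the standard invariants. We pass to the subring of $\CM[\hat\ZC]^{W'}$ formed by the elements of integral weight. There are three cases.
\begin{itemize}
\item[$\bullet$] If $W=\mathfrak S_n$, then $\ZC/W'=\SC(\D)$, with variables $e_a,e_b,e_c$.
\item[$\bullet$] If $m\geq2$ and $\pi^r$ is one of the three generators, then $\ZC$ is also a fundamental surface for $G(m,m,n)$, and we replace $W$ by this group. With $d=\gcd(m,n)$, we get $\ZC/W'=\SC(\D)$, with variables $e_a,e_b,\pi^{m/d}$ of weights $a,b,n/d$.
\item[$\bullet$] Otherwise, $\pi^r=\theta(e_a,e_b,e_c)$ on $\hat\ZC$, where $\theta\neq0$ has weight $n/p$ and $a,b,c<n$ are distinct. Then $\ZC/W'$ is the cyclic cover $\varpi^k=\theta$ of $\SC(\D)$, where $k=\gcd(r,n/p)$ and $\varpi=\pi^{r/k}$.
\end{itemize}
Put $k=1$ in the first two cases. The weights $a,b,c$ are at most $n$. They are distinct, except that two of them may be equal to a proper divisor of $n$.

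If $d_0=\gcd(a,b,c)$ were greater than $1$, then $P$ would have the form $X^iQ(X^{d_0})$ with $\deg Q\geq2$, and $(\disc Q)^{d_0}$ would divide $\D$. So $\gcd(a,b,c)=1$, and the notation of Section~\ref{sec:prelim} applies. The surface $\SC(\D)$ is normal, as a quotient of $\ZC$. The cover $\varpi^k=\theta$ is totally ramified along $\theta=0$. By Lemma~\ref{lem:criterion}(a) and the ramification formula,
\begin{equation}\label{eq:alternative}
\text{either $k=1$ and $\Sigma=N$,\quad or $k>1$, $\Sigma>N$ and $a,b,c<n$ are distinct.}
\end{equation}

The discriminant lies in the ideal $(e_n,e_{n-1},e_{n-2})^2$, and it is divisible by $e_{n-1}^2$ modulo $e_n$. Since $\D$ is squarefree:
\begin{itemize}
\item[(i)] there is a monomial of weight $n$ in $z_a,z_b,z_c$;
\item[(ii)] there is a monomial of weight $n-1$ or $n-2$;
\item[(iii)] either $q_a$ divides $n$ or $n-1$, and then $\kappa_a=\gcd(q_a,N)$; or $q_a$ is odd and divides $n-2$, and then $\kappa_a=(q_a+1)/2$. The same holds for $b$ and $c$.
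\end{itemize}
To see (iii), note that $z_a$ divides $e_i$ unless $q_a$ divides $i$. So $q_a$ divides $n$, $n-1$ or $n-2$. If it divides only $n-2$, then $z_a$ divides $\D$ exactly once. Then $a\equiv2N\equiv2\bmod q_a$, so $q_a$ is odd. The values of $\kappa_a$ follow from the definition of $\e_a$.

\subsection{The possible weights}

\begin{lem}\label{lem:list}
Either $\Sigma=N$ and $(n;a,b,c)$ is, up to order, in the list of Theorem~{\rm C(b)}, or $(n;a,b,c)=(5;2,3,4)$ and $\Sigma=12$.
\end{lem}

\begin{proof}
Order the variables so that $q=q_a$ is the largest of $q_a,q_b,q_c$.

Suppose that $q\leq2$, so that $q_b=q_c=1$. If $\kappa_a=1$, then $\Sigma=a+b+c\leq3n-3$, so $n\leq6$. Then~\eqref{eq:alternative} leaves $(5;1,4,5)$, $(5;2,3,5)$ and $(6;4,5,6)$. If $\kappa_a=2$, then $N$, $b$, $c$ are even, $a$ is odd, and $\Sigma=2a+b+c\leq4n-4$. So $n\in\{5,8\}$, and we get $(5;2,3,4)$ and $(8;6,7,8)$.

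From now on $q\geq3$. Write $n=\ell q+\rho$ with $\rho\in\{0,1,2\}$; then $\ell\geq2$. Write $(b,c)=(qb',qc')$, where $b'\leq c'\leq\ell$ are coprime. We have $q_b=\gcd(a,c')$ and $q_c=\gcd(a,b')$, and these two coprime numbers are less than $q$. So $\Sigma=\kappa_aa+q\nu$, where
\begin{equation}\label{eq:nu}
\nu=\kappa_bb'+\kappa_cc'\leq2b'c'\leq2\ell(\ell-1),\qquad \nu<\ell(2q-3).
\end{equation}

If $\rho=2$, then $\Sigma\geq N$ and (iii) give $\nu\geq n(\ell-1)/2$. The first bound in~\eqref{eq:nu} gives $q=3$, and the second one then gives $\ell=2$. So $n=8$ and $\nu\leq4$, which forces $(8;3,6,8)$.

Let now $\rho\in\{0,1\}$, and put $n'=n-1+\rho=\ell q\mp1$. Since $N=q\ell n'/2$ and $a$ is prime to $q$,
\begin{equation}\label{eq:ineq}
a+\nu\geq\ell n'/2,\qquad a\leq n',\qquad\text{hence}\quad\nu\geq(\ell-2)n'/2 .
\end{equation}

\emph{Case $\ell=2$.} Here $\kappa_a=q$. Also, $\nu=2$ if $b=c$, and $\nu=3$ otherwise (if $a$ is even, then $N$ is odd). If $n=2q$, then~\eqref{eq:alternative} gives $\Sigma=N$, so $a\in\{n-3,n-4\}$, and (ii) leaves $(6;2,3,6)$. If $n=2q+1$, then $n-3\leq a<n$, and (i) leaves $(7;3,4,6)$.

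\emph{Case $\ell\geq3$ and $q=3$.} Here $\Sigma<6n$, so $n\in\{9,10,12\}$. For $n=12$, we have $a+\nu\leq20$, against~\eqref{eq:ineq}. For $n=10$, the number $N$ is odd, so $\nu\leq5$ and we get $(10;6,9,10)$. For $n=9$ and $(b',c')\neq(2,3)$, we have $\nu\leq4$, so $a=8$ and we get $(9;3,6,8)$ and $(9;3,8,9)$. For $n=9$ and $(b',c')=(2,3)$, we need $a+\nu=12$, which gives $(9;4,6,9)$ and $(9;6,7,9)$.

\emph{Case $\ell\geq4$ and $q\geq4$.} The bounds~\eqref{eq:nu} and~\eqref{eq:ineq} are incompatible for $\ell\geq5$. So $\ell=4$ and $\nu\geq n'\geq4q-1$. This forces $q\leq6$ and $(b',c')=(3,4)$, so that $\nu\leq3\gcd(a,4)+4\gcd(a,3)$. For $q=6$, we would have $\nu\leq7$. For $q=5$, we would need $a=12$, and then $a+\nu\leq36<2n'$. For $q=4$, we have $\nu\leq15$, so $n'=a=15$. This is $(16;12,15,16)$.

\emph{Case $\ell=3$ and $q\geq4$.} If $q=4$, then $\kappa_a=2$ and $\nu\leq9$, so $\Sigma\leq62<N$. Thus $q\geq5$ and $\nu\geq7$. So $(b',c')=(2,3)$ and $\nu\in\{8,9,12\}$. If $\nu=8$, then $a$ and $N$ are even and $n'\leq16$, which gives $(16;10,15,16)$. Otherwise $3$ divides $a$, so $a\leq3q-3$. Then~\eqref{eq:ineq} leaves $(15;10,12,15)$, $(16;10,12,15)$ and $(21;14,18,21)$. Each of these violates (i) or (ii).
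\end{proof}

In the case $(5;2,3,4)$, we would have $k=5$, and $\theta$ would be a multiple of $z_2z_3$. The lines $z_2=0$ and $z_3=0$ have degrees $2$ and $6$ in the original grading. So the canonical class of $\ZC/W'$ would have degree at least $10-12+\frac45(2+6)>0$, which is impossible. Therefore $k=1$, and the first half of Theorem C(b) is proved.

\subsection{Existence}
Fix one of the fourteen cases, so that $\Sigma=N$. The hypotheses of Lemma~\ref{lem:criterion}(b) are open conditions on the forms $e_1,\dots,e_n$, and so is the squarefreeness of $\D$. We check them for the following polynomials, where $z_d$ has weight $d$.
$$\begin{array}{c|l|l|c}
n&P-X^n&Z_a,\ Z_b,\ Z_c&D/\D\\ \hline
5&z_1^2X^3+z_4X+z_5&z_1,\ z_4,\ z_5&1\\
5&z_3X^2+z_2^2X+z_5&z_2,\ z_3,\ z_5&1\\
6&z_3X^3+z_2^2X^2+z_6&z_2^3,\ z_3^2,\ z_6&z_3^2\\
6&z_4X^2+z_5X+z_6&z_4,\ z_5^2,\ z_6&z_5^2\\
7&z_4X^3+z_6X+z_3z_4&z_3^2,\ z_4^3,\ z_6&z_3^2\\
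8&z_3X^5+z_6X^2+z_8&z_3^2,\ z_6,\ z_8^3&z_8^2\\
8&z_6X^2+z_7X+z_8&z_6,\ z_7^2,\ z_8&1\\
9&z_6X^3+z_8X+z_3^3&z_3^2,\ z_6,\ z_8^3&1\\
9&z_3X^6+z_8X+z_9&z_3,\ z_8^3,\ z_9&1\\
9&z_6X^3+z_4^2X+z_9&z_4^3,\ z_6,\ z_9^2&1\\
9&z_6X^3+z_7X^2+z_9&z_6,\ z_7^3,\ z_9&1\\
10&z_6X^4+z_9X+z_{10}&z_6,\ z_9^2,\ z_{10}^3&z_9^2\\
16&z_{10}X^6+z_{15}X+z_{16}&z_{10},\ z_{15}^2,\ z_{16}^5&1\\
16&z_{12}X^4+z_{15}X+z_{16}&z_{12},\ z_{15}^4,\ z_{16}^3&1
\end{array}$$
Write $P=X^n+\alpha X^i+\beta X^h+\gamma$ with $i>h$. In every row, $\gcd(i,h)=1$, and the monomials $\alpha,\beta,\gamma$ are \'etale coordinates on the torus $z_az_bz_c\neq0$.

\medskip

\emph{Points of the torus.} A non-zero root of a quadrinomial has multiplicity at most $3$, by a Vandermonde argument. At a multiple root $X_0$, the monomials $1$ and $X^h$ span $\CM[X]/(X-X_0)^2$, so the deformation of this root is versal. It thus contributes a smooth branch or an ordinary cusp to the curve $D=0$, with tangent $X_0^i\,d\alpha+X_0^h\,d\beta+d\gamma=0$. Distinct roots give distinct tangents. So the point is simple as soon as its multiplicity $\dim\CM[X]/(P,P')$ is at most $3$.

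In this algebra, the relations $nP=XP'$ and $iP=XP'$ read $X^i=\Lambda_1$ and $X^n=\Lambda_2$. Here $\Lambda_1$ and $\Lambda_2$ are polynomials of degree one in $X^h$, with non-zero constant terms. This gives the bound if $i\leq3$. For $(n,i)=(9,6)$, use the cubic relation $\Lambda_1^3=\Lambda_2^2$. For $(10,4)$ and $(16,6)$, use $\Lambda_1^3=X^2\Lambda_2$. For $(16,4)$, reducing $\Lambda_1^4=\Lambda_2$ modulo $X^4=\Lambda_1$ gives a cubic relation. For $(8,5)$, the algebra is generated by $X^2$, which satisfies the quadratic relation $\Lambda_1^2=X^2\Lambda_2$.

\medskip

\emph{Vertices.} Recall that the discriminant of $X^n+\beta X^h+\gamma$ is
$$\gamma^{h-1}\bigl(c_1\gamma^{(n-h)/e}+c_2\beta^{n/e}\bigr)^e,\qquad e=\gcd(n,h),$$
with non-zero constants $c_1,c_2$. So $\D$ contains the monomials $\gamma^{n-1}$, $\beta^n\gamma^{h-1}$ and $\alpha^n\gamma^{i-1}$, and also $\alpha^{n-1}\beta^i$ if $h=1$. In each row, these monomials show that $D$ has multiplicity at most $2$ at the origin of each chart. They also show that no $Z_d^2$ divides $D$ and no $z_d^2$ divides $\D$. Together with the previous step, this proves that $D$ and $\D$ are squarefree.

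\medskip

\emph{Other points of the coordinate lines.} On the line $z_4=0$ for $n=7$, we have $P=X^7+z_6X$ and $D\neq0$. On every other line $z_d=0$, exactly one of $\alpha,\beta,\gamma$ vanishes, say to order $o$ in $z_d$. Let $e$ be the gcd of the weights of the other two coefficients. The non-zero multiple roots of the remaining trinomial are double, and there are $0$ or $e$ of them. Let $z_d$ vary and keep the other two variables fixed. Each of these roots contributes $o$ to the vanishing order of $\D$. If $\gamma$ vanishes, the root $0$ contributes $o(h-1)$.

From the table, $D$ then vanishes to order at most $2$ in $Z_d$, except on the line $z_3=0$ for $(9;3,6,8)$. The restriction of $D$ to that line has only double zeros outside the vertices, by the trinomial formula. So all these points have multiplicity at most $2$, and are simple.

\medskip

Thus, for general forms $e_i$, the surface $\SC(\D)$ is an ADE K3 surface and $\D$ is squarefree. Moreover, $e_a,e_b,e_c$ then generate $\CM[z_a,z_b,z_c]$. Expressing the other $e_i$ in terms of them defines a fundamental surface $\ZC$ with $\ZC/W'=\SC(\D)$. The group is $\mathfrak S_n$ if $n\geq6$, since $e_1=0$ in these cases. It is $G(2,2,5)$, with $e_5=\pi^2$, if $n=5$. In the latter case $e_5$ does not divide $\D$ for general $e_i$, so $\D$ is still squarefree in the variables $e_a,e_b,\pi$.

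Finally, the cone $\hat\ZC$ is smooth above $\D\neq0$ and above the smooth points of $\D=0$. It is a complete intersection, so it is normal. Theorem C(b) is proved.\qed

\begin{thebibliography}{BHPV}

\bibitem[BB]{BB} W. L. Baily \& A. Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. \textbf{84} (1966), 442--528.

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters \& A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[BaSa]{BaSa} W. Barth \& A. Sarti, \emph{Polyhedral groups and pencils of K3-surfaces with maximal Picard number}, Asian J. Math. \textbf{7} (2003), 519--538.

\bibitem[Bon]{Bon} C. Bonnaf\'e, \emph{Weyl group of type $E_6$ and K3 surfaces}, arXiv:2411.12500; published as \emph{K3 surfaces and Weyl group of type $E_6$}, J. Math. Soc. Japan.

\bibitem[BoSa1]{BoSa1} C. Bonnaf\'e \& A. Sarti, \emph{Complex reflection groups and K3 surfaces I}, \'Epijournal G\'eom. Alg\'ebrique \textbf{5} (2021), Art.~3.

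\bibitem[BoSa2]{BoSa2} C. Bonnaf\'e \& A. Sarti, \emph{Complex reflection groups and K3 surfaces II. The groups $G_{29}$, $G_{30}$ and $G_{31}$}, J. Korean Math. Soc. \textbf{60} (2023), 695--743.

\bibitem[Bor]{Bor} A. Borel, \emph{Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Differential Geom. \textbf{6} (1972), 543--560.

\bibitem[Bri]{Bri} E. Brieskorn, \emph{Singular elements of semi-simple algebraic groups}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome~2, 279--284.

\bibitem[CS]{CS} J. H. Conway \& N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem[EK]{EK} N. Elkies \& A. Kumar, \emph{K3 surfaces and equations for Hilbert modular surfaces}, Algebra Number Theory \textbf{8} (2014), 2297--2411.

\bibitem[Huy]{Huy} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

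\bibitem[LT]{LT} G. I. Lehrer \& D. E. Taylor, \emph{Unitary reflection groups}, Cambridge University Press, 2009.

\bibitem[Muk]{Muk} S. Mukai, \emph{Finite groups of automorphisms of K3 surfaces and the Mathieu group}, Invent. Math. \textbf{94} (1988), 183--221.

\bibitem[Nik]{Nik} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem[Shi]{Shi} T. Shioda, \emph{Construction of elliptic curves with high rank via the invariants of the Weyl groups}, J. Math. Soc. Japan \textbf{43} (1991), 673--719.

\bibitem[Slo]{Slo} P. Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. \textbf{815}, Springer, 1980.

\end{thebibliography}

\end{document}
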